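\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,fullpage,hyperref}

\theoremstyle{definition}
\newtheorem{sthm}{Theorem}[section]
\newtheorem*{nthm}{Theorem}
\newtheorem{slem}[sthm]{Lemma}
\newtheorem{scor}[sthm]{Corollary}
\newtheorem{srmk}[sthm]{Remark}
\newtheorem{sdef}[sthm]{Definition}
\newtheorem{sexa}[sthm]{Example}
\newtheorem{question}{Question}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}

\renewcommand{\phi}{\varphi}
\newcommand{\fte}{\operatorname{Fte}}
\newcommand{\ufte}{\operatorname{uFte}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
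\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}

\begin{document}
\title{Uniform Frobenius test exponents and differential splittings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent In a pinched Veronese ring, one power of Frobenius computes the Frobenius closure of every ideal. Brenner found a normal surface singularity in which no power does. We characterize the $F$-finite domains that have such a uniform Frobenius test exponent: if all maximal ideals have height at least two, one exists exactly when some differential operator $F_*R\to R$ sends $1$ to $1$. We deduce that the reductions modulo large primes of a normal $\QQ$-Gorenstein singularity have no uniform exponent unless the singularity is log canonical. For surfaces, and for standard graded $\QQ$-Gorenstein isolated singularities of any dimension, we show that these reductions have a uniform exponent if and only if they are $F$-pure. We also classify the normal graded rings of dimension two with a uniform exponent, in every characteristic.
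\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a Noetherian ring of prime characteristic $p$. The Frobenius closure $I^F$ of an ideal $I$ consists of the elements $x$ with $x^{p^e}\in I^{[p^e]}$ for some $e$. The least $e$ that works for all $x\in I^F$ is the Frobenius test exponent $\fte(I)$. We study
\[
\ufte(R)=\sup\{\fte(I)\mid I \text{ is an ideal of } R\},
\]
which we call the uniform Frobenius test exponent of $R$. Katzman and Sharp \cite{KS} asked whether it is always finite.

Two examples show what can happen. In Macaulay's ring $k[x^4,x^3y,xy^3,y^4]$, every ideal has test exponent at most one. Maddox and Pandey \cite{MP} bounded the test exponents of parameter ideals in such pinched Veronese rings. Dao, Maddox and Pandey \cite{DMP} extended this to all ideals, and Maddox and Singh \cite{MS} proved that $\ufte$ is finite for every affine semigroup ring. These bounds come from purely inseparable extensions that are $F$-pure; see also the survey \cite{MM}. On the other hand, Brenner \cite{Bre} proved that $\ufte$ is infinite for a cone over a supersingular elliptic curve.

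This leaves two problems: to find the property of a ring that makes $\ufte$ finite, and to decide which singularities have it. We solve the first problem by weakening the notion of a Frobenius splitting. Call an additive map $\phi:R\to R$ a \textbf{differential splitting of level $e$} if
\[
\phi(1)=1\qquad\text{and}\qquad \phi\big(r^{p^{e+1}}s\big)=r^{p^e}\phi(s)\quad\text{for all } r,s\in R .
\]
Level zero gives the usual Frobenius splittings. Section 2 develops geometric tools for these maps, and Section 3 proves that they compute the uniform exponent exactly.

\begin{theorem}\label{thm A}
Let $R$ be an $F$-finite domain whose maximal ideals all have height at least two. Then $\ufte(R)\le e$ if and only if $R$ has a differential splitting of level $e$.
\end{theorem}

For each $e$, a statement about all ideals is thus decided by one finitely generated $\Hom$ module, and it defines an open subset of $\Spec R$. It also follows that $D$-simple domains and domains of finite $F$-representation type have uniform exponents.

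Section 4 addresses the second problem for rings that come from characteristic zero.

\begin{theorem}\label{thm B}
Let $R$ be a normal $\QQ$-Gorenstein domain of finite type over $\CC$. The following hold for its reductions $R_k$ modulo $p\gg0$.
\begin{enumerate}
\item If $R$ is not log canonical, then $\ufte(R_k)=\infty$.
\item If $R$ is standard graded with an isolated singularity, then $\ufte(R_k)<\infty$ if and only if $R_k$ is $F$-pure.
\end{enumerate}
\end{theorem}

Hara and Watanabe \cite{HW} proved that $F$-purity, which is the condition $\ufte=0$, forces log canonical singularities. Part (1) reaches the same conclusion from any finite bound, and the bound may depend on $p$. By part (2), for fixed $n\ge3$ and $p\gg0$, the ring
\[
k[x_1,\ldots,x_n]/(x_1^n+\cdots+x_n^n)
\]
has a uniform exponent exactly when $p\equiv1 \pmod n$.

The idea of obstructing differential operators in characteristic $p$ through their symbols and the positivity of the cotangent bundle appears in Mallory's work \cite{Mal} on finite $F$-representation type. His results on Calabi--Yau varieties assume that they are not uniruled. Reductions modulo $p$ can be uniruled for infinitely many $p$, so part (2) needs another ingredient. This is a form of the Bochner principle that holds modulo $p$ for all tensor constructions at once.

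Section 5 treats surfaces in a fixed characteristic. There ``$p\gg0$'' is replaced by an explicit condition on the resolution graph, which we call tameness.

\begin{theorem}\label{thm C}
Let $k$ be an algebraically closed field of characteristic $p>0$.
\begin{enumerate}
\item A tame normal surface singularity $R$ over $k$ has $\ufte(R)<\infty$ if and only if it is $F$-pure. The same equivalence therefore holds for the reductions modulo $p\gg0$ of any normal complex affine surface.
\item Let $R$ be a normal $\NN$-graded domain of dimension two, finitely generated over $R_0=k$. Then $\ufte(R)<\infty$ if and only if some finite purely inseparable extension of $R$ is $F$-pure.
\end{enumerate}
\end{theorem}

Part (2) says that, for graded surfaces, the mechanism seen in pinched Veronese rings is the only source of uniform exponents. Hara and Ohkawa \cite{HO} used orbifold curves in a related way to study finite $F$-representation type. We do not settle the case of a general log canonical singularity of dimension at least three that is not log terminal. It is the first of the questions that close the paper.

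\section{Preliminaries}

All rings are Noetherian, and those of characteristic $p$ are $F$-finite, hence excellent. The letter $k$ denotes an algebraically closed field of characteristic $p$, and $q=p^e$.

\subsection{Test exponents and reduction modulo $p$}

Let $R$ be a domain of characteristic $p$. The rule $s^{1/pq}\mapsto\phi(s)^{1/q}$ identifies differential splittings of level $e$ with $R$-linear maps
\[
R^{1/pq}\longrightarrow R^{1/q},\qquad 1\longmapsto1 .
\]
Taking roots commutes with localization and with \'etale base change. Differential splittings therefore make sense on varieties and on reduced Deligne--Mumford stacks, and they pull back along \'etale maps.

The following observation is the one used in \cite{DMP, MS}.

\begin{slem}\label{lem: inseparable}
Let $R\subset S$ be domains with $S^{p^a}\subset R$. Then $\ufte(R)\le\ufte(S)+a$ and $\ufte(S)\le\ufte(R)+a$.
\end{slem}

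\begin{proof}
Suppose $\ufte(S)\le e$ and $x\in I^F$, with $I\subset R$. Then $x^q\in I^{[q]}S$, and raising to the power $p^a$ gives $x^{qp^a}\in I^{[qp^a]}$. For the second inequality, apply the first to $S^{p^a}\subset R$.
\end{proof}

Finitely many objects of finite type over $\CC$ have models over a finitely generated subring $A\subset\CC$. A \textbf{reduction modulo $p$} is the base change to an algebraic closure $k$ of the residue field at a maximal ideal of $A$; we indicate it by a subscript $k$. A statement holds \textbf{for $p\gg0$} if it holds for all reductions once $A$ is large enough. For objects defined over $\QQ$, this excludes finitely many primes. We follow \cite{Kol} for singularities of pairs.

\subsection{Key geometric lemmas}

Let $Y$ be an irreducible smooth Deligne--Mumford stack of finite type and dimension $n$ over $k$. Let $D$ be a normal crossing divisor on $Y$, possibly empty. Stacks enter only to handle quotient singularities, and all local arguments take place on \'etale charts.

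A differential operator on $\OO_Y$ is \textbf{logarithmic} if it preserves every power of the ideal of every local branch of $D$. Let $\mathcal L_m$ be the sheaf of logarithmic operators of order at most $m$. For $a\geq 1$, let $\mathcal K_a$ be the sheaf of $\OO_Y$-linear maps $F^a_*\OO_Y\to\OO_Y$ that preserve the ideal of each branch of $D$. Let $\HH_{m,a}$ be the sheaf of sums of composites $\delta\circ\psi$ with $\delta\in\mathcal L_m$ and $\psi\in\mathcal K_a$. Functions act on all three sheaves by precomposition. By duality for Frobenius, $\mathcal K_a\cong\omega_Y(D)^{1-p^a}$.

\begin{slem}\label{lem: bundle}
The sheaf $\HH_{m,a}$ is a vector bundle. It has a filtration with quotients
\[
\big(F^{a*}\Sym^j\Omega_Y(\log D)\big)^\vee\otimes\omega_Y(D)^{1-p^a},\qquad 0\le j\le m .
\]
If $\phi$ is a differential splitting of level $e$ on an open $U\subset Y\setminus D$ and $m=n(q-1)$, then the iterate $\phi^a$ is a section of $\HH_{m,a}$ over $U$, for every $a\ge1$.
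\end{slem}

\begin{proof}
Choose coordinates with $D=V(x_1\cdots x_r)$, and write $\partial^{(\alpha)}$ for the divided power operators. Apply an operator $\sum h_\alpha\partial^{(\alpha)}$ to the monomials $x^\alpha$ and use induction on $|\alpha|$. This shows that it is logarithmic exactly when $x_1^{\alpha_1}\cdots x_r^{\alpha_r}$ divides $h_\alpha$ for every $\alpha$. Hence the order filtration of $\mathcal L_m$ has quotients $(\Sym^j\Omega_Y(\log D))^\vee$.

Since $F^a_*\OO_Y$ is locally free, composition identifies $\mathcal L_m\otimes F^a_*\mathcal K_a$, away from $D$, with the sheaf of all differential operators $F^a_*\OO_Y\to\OO_Y$ of order at most $m$. In particular, composition is injective on all of $Y$. The relation $\delta\circ h\circ\psi=\delta\circ\psi\circ h^{p^a}$ then gives $\HH_{m,a}\cong F^{a*}\mathcal L_m\otimes\mathcal K_a$. This proves the first two assertions.

The map $\phi^a:F^a_*\OO_U\to\OO_U$ is linear over $\OO_U^q$. Its $q$-fold commutator with a coordinate $x_i$ is its commutator with $x_i^q$, which is zero. Its order is therefore at most $n(q-1)$.
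\end{proof}

The next lemma is a maximum principle for the poles of a differential splitting. A \textbf{curve in} a stack is a morphism to it from a smooth connected projective curve.

\begin{slem}\label{lem: poles}
Let $E_1,\ldots,E_s$ be the components of $D$, with $s\ge1$, and let $B=\sum b_iE_i$ with all $b_i>0$. Suppose that each $E_i$ has a collection of curves $g$ whose images have dense union, and which satisfy
\[
g^*\Omega_Y(\log D)\ \text{ is nef},\qquad \deg g^*B<0 .
\]
Let $\phi$ be a differential splitting defined on $Y\setminus D$ outside a closed subset of codimension at least two. Then $\phi$ extends to a differential splitting of $Y$ that preserves the ideal of $D$. Moreover, $\deg g^*\omega_Y(D)=0$ for at least one of the given curves.
\end{slem}

\begin{proof}
By Lemma \ref{lem: bundle}, $\phi$ is a nonzero rational section of the vector bundle $\HH=\HH_{m,1}$ for some $m$, and it is regular off $D$. Let $z_i$ be its order of pole along $E_i$, and put $Z=\sum z_iE_i$.

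We have $z_i\ge0$ for all $i$. Otherwise, near a general point of $E_i=V(x)$, we could write $\phi=\phi'\circ x$ with $\phi'\in\HH$. This would give $1=\phi(1)=\phi'(x)\in(x)$.

Put $t=\max_i z_i/b_i\ge0$, and choose $i$ attaining the maximum. As a section of $\HH(Z)$, the map $\phi$ is regular and is not identically zero on $E_i$. Choose one of the given curves $g$ in $E_i$ on which this section is nonzero, and whose image lies in no other component. The divisor $tB-Z$ is effective and does not contain $E_i$, so $\deg g^*Z\le t\deg g^*B$.

The filtration of $\HH$ yields, for some $j$, a nonzero map
\[
F^*\Sym^j g^*\Omega_Y(\log D)\longrightarrow g^*\big(\omega_Y(D)^{1-p}\otimes\OO_Y(Z)\big).
\]
The source is nef, because tensor products, quotients and pullbacks of nef bundles are nef in every characteristic \cite{Bar}. The target therefore has nonnegative degree. We obtain
\[
0\le(p-1)\deg g^*\omega_Y(D)\le\deg g^*Z\le t\deg g^*B\le0 .
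\]
Thus $\deg g^*\omega_Y(D)=0$ and $t=0$. It follows that $Z=0$, so $\phi$ is a regular section of $\HH$.
\end{proof}

When the canonical bundle is trivial, we use the iterates of $\phi$.

\begin{slem}\label{lem: bounded}
Let $X$ be a smooth projective variety over $k$ with $\omega_X\cong\OO_X$. Suppose that for each $j$ the number $h^0\big(X,(F^{a*}\Sym^j\Omega_X)^\vee\big)$ is bounded independently of $a$. If $X$ has a differential splitting, then $X$ is Frobenius split. In particular, an elliptic curve with a differential splitting is ordinary.
\end{slem}

\begin{proof}
Let $\phi$ be a differential splitting. Take $D=0$, and take $m$ as in Lemma \ref{lem: bundle}. The spaces $V_a=H^0(X,\HH_{m,a})$ have bounded dimension, and $\phi^a\in V_a$.

A volume form turns the Cartier operator into a surjection $\kappa:F_*\OO_X\to\OO_X$. The map $V_a\to V_{a+1}$ given by $\psi\mapsto\psi\circ\kappa$ is therefore injective. It is semilinear over the perfect field $k$, so it is bijective for large $a$. For such $a$, write $\phi^{a+1}=\psi\circ\kappa$. Then $\psi(\kappa(1))=1$, so the constant $\kappa(1)$ is nonzero. A scalar multiple of $\kappa$ splits Frobenius.

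An elliptic curve has trivial cotangent bundle, and it is Frobenius split exactly when it is ordinary.
\end{proof}

\section{The splitting criterion}

We now prove Theorem \ref{thm A}. Matlis duality produces a module on which a given exponent fails, and the following lemma lets us replace it by a cyclic module. This step is modeled on Hochster's comparison of purity and cyclic purity \cite{Hoc}.

\begin{slem}\label{lem: cyclic}
Let $R$ be an $F$-finite domain, let $\mfm$ be a maximal ideal of height at least two, and put $(-)^\vee=\Hom_R(-,E_R(R/\mfm))$. Every finitely generated submodule of $(R^{1/q})^\vee$ lies in a cyclic $R$-submodule.
\end{slem}

\begin{proof}
Let $M$ be the normalization of $R^{1/q}$, which is a finite $R$-module. Since $M^\vee$ surjects onto $(R^{1/q})^\vee$, it suffices to show that any two elements $y_1,y_2\in M^\vee$ lie in a cyclic submodule.

By the dimension formula, the maximal ideals of $M$ over $\mfm$ have height at least two. As $M$ is normal, there is an $M$-regular sequence $a,b$ in $\mfm$. Replacing $a$ and $b$ by powers, we may assume that both kill $y_1$ and $y_2$. The dual of the Koszul complex,
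\[
M^\vee\xrightarrow{\ (a,\,b)\ }M^\vee\oplus M^\vee\xrightarrow{\ (b,\,-a)\ }M^\vee ,
\]
is exact in the middle. Hence $y_1=ay$ and $y_2=by$ for some $y\in M^\vee$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm A}]
Let $\phi$ be a differential splitting of level $e$. Suppose that $x^{p^m}=\sum a_iy_i^{p^m}$ with $y_i\in I$ and $m>e$. Applying $\phi$ gives
\[
x^{p^{m-1}}=\sum\phi(a_i)\,y_i^{p^{m-1}} .
\]
Repeating this, we find $x^q\in I^{[q]}$. Thus $\ufte(R)\le e$. This direction needs no hypothesis on $R$.

For the converse, put $N=R^{1/q}$ and $L=R^{1/pq}$. The set
\[
J_e=\{\psi(1)\mid\psi\in\Hom_R(L,N)\}
\]
is an ideal of the ring $N$. Suppose that there is no differential splitting of level $e$. Then $J_e\subset\mfm^{1/q}$ for some maximal ideal $\mfm$ of $R$. With the notation of Lemma \ref{lem: cyclic}, choose $z\in N^\vee$ that vanishes on $\mfm^{1/q}$ and has $z(1)\ne0$.

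Since $L$ is finitely presented, there is an isomorphism
\[
N^\vee\otimes_RL\longrightarrow\Hom_R(L,N)^\vee,\qquad y\otimes l\longmapsto\big(\psi\mapsto y(\psi(l))\big).
\]
It shows that $z\otimes1=0$ in $N^\vee\otimes_R L$. This relation already holds in $W\otimes_R L$ for some finitely generated submodule $W\subset N^\vee$ containing $z$. By Lemma \ref{lem: cyclic}, we may take $W\cong R/I$, with $z$ corresponding to the class of some $x\in R$. Thus $x\in IL$.

On the other hand, evaluation sends $z\otimes1\in W\otimes_R N$ to $z(1)\ne0$, so $x\notin IN$. We have shown that $x^{pq}\in I^{[pq]}$ and $x^q\notin I^{[q]}$. Hence $\fte(I)>e$.
\end{proof}

\begin{srmk}\label{rmk: local}
The ideals $J_e$ commute with localization. So the primes at which a differential splitting of level $e$ exists form an open set, and $R$ has such a splitting exactly when this set is all of $\Spec R$. These open sets increase with $e$. For $R$ as in Theorem \ref{thm A}, quasi-compactness shows that $\ufte(R)$ is finite if and only if $\ufte(R_\mfm)$ is finite for every maximal ideal $\mfm$.
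\end{srmk}

Recall that $R$ is \textbf{$D$-simple} if it is a simple module over its ring of differential operators $\bigcup_q\operatorname{End}_{R^q}(R)$. It has \textbf{finite $F$-representation type} \cite{SVdB} if all the modules $R^{1/q}$ are direct sums of modules from one finite list.

\begin{scor}
Let $R$ be an $F$-finite domain that is $D$-simple or has finite $F$-representation type. Then $\ufte(R)<\infty$.
\end{scor}

\begin{proof}
Suppose $R$ is $D$-simple. Choose an $R$-linear map $\psi:F_*R\to R$ with $\psi(1)\ne0$, and a differential operator $\delta$ with $\delta(\psi(1))=1$. Then $\delta\circ\psi$ is a differential splitting.

Suppose $R$ has finite $F$-representation type. There are $q<q'$ such that $R^{1/q}$ and $R^{1/q'}$ involve the same members of the list. Hence $1=\sum\psi_i(l_i)$ for some $R$-linear maps $\psi_i:R^{1/q'}\to R^{1/q}$ and elements $l_i\in R^{1/q'}$. The map $l\mapsto\sum\psi_i(l_il)$ sends $1$ to $1$, and we restrict it to $R^{1/pq}$.
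\end{proof}

\begin{sexa}
For an affine semigroup $Q$, the number $\ufte(k[Q])$ is the least $e$ with $Q\cap pq\ZZ Q\subset pQ$; compare \cite{MS}. Indeed, when this inclusion holds, we get a differential splitting of level $e$ by sending $cx^u$ to $c^{1/p}x^{u/p}$ for $u\in pq\ZZ Q$, and to zero otherwise. When it fails, there are $u,v\in Q$ with $pq(u-v)\in Q$ and $q(u-v)\notin Q$, and then $\fte((x^v))>e$.
\end{sexa}

\section{Singularities in large characteristic}

The two parts of Theorem \ref{thm B} are proved in the two subsections below. In each we construct finitely many families of curves in characteristic zero. After reduction, these families control differential operators of every order.

\subsection{Singularities that are not log canonical}

We need two results from birational geometry.

\begin{nthm}[Odaka--Xu \cite{OX}]
Let $X$ be a normal $\QQ$-Gorenstein complex variety. There is a projective birational map $f:Y\to X$ from a normal variety, with reduced exceptional divisor $D$, such that $(Y,D)$ is log canonical and $K_Y+D$ is $f$-ample.
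\end{nthm}

\begin{nthm}[Guenancia--Taji {\cite[Theorem C]{GT}}]
Let $(S,\Delta)$ be a complex projective log canonical pair with $K_S+\Delta$ nef and big. Its orbifold tangent sheaf is slope semistable with respect to $K_S+\Delta$.
\end{nthm}

\begin{proof}[Proof of Theorem \ref{thm B}(1)]
Take $f:Y\to X=\Spec R$ as above, and write $K_Y+D=f^*K_X-B$. The divisor $B$ is effective by the negativity lemma. It has negative degree on every contracted curve, so its support is the whole exceptional locus. Thus every component of $D$ has positive coefficient in $B$, and $f$ is an open immersion on $Y\setminus D$. Also $D\ne0$, since $X$ is not log canonical.

\emph{Step 1: passing to an orbifold.} Consider a point of $D$ that has codimension two in $Y$. By the classification of log canonical surface pairs with nonzero reduced boundary \cite[\S3.3]{Kol}, the variety $Y$ is log terminal there. It therefore has a quotient singularity there \cite[Proposition 9.3]{GKKP}. On a smooth chart that is \'etale over $Y$ in codimension one, the preimage of $D$ is reduced and log canonical. So it has normal crossings in codimension two.

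We can thus choose an open $Y^\circ\subset Y$ with quotient singularities that contains all points of $D$ of codimension at most two in $Y$, as follows. If $\cY\to Y^\circ$ is the canonical smooth Deligne--Mumford stack, which is an isomorphism over the smooth locus, then the preimage $\cD$ of $D$ has normal crossings.

Fix a component $E$ of $D$, with normalization $E^\nu$. Adjunction gives a log canonical pair $(E^\nu,\Delta)$ with $K_{E^\nu}+\Delta=(K_Y+D)|_{E^\nu}$. Let $\cE$ be the normalization of the corresponding component of $\cD$, and let $\cB\subset\cE$ be the preimage of the singular locus of $\cD$. The stack $\cE$ is smooth with trivial generic stabilizer, and its coarse space is the complement of a subset of codimension at least two in $E^\nu$. Moreover $K_\cE+\cB$ is the pullback of $K_{E^\nu}+\Delta$. Hence $\Delta$ has coefficient $1$ along the image of $\cB$, and coefficient $1-1/m$ along any other divisor with stabilizer of order $m$. In other words, $\Omega_\cE(\log\cB)$ is the orbifold cotangent sheaf of $(E^\nu,\Delta)$.

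\emph{Step 2: curves in $\cE$.} Put $W=f(E)$. Let $(S,\Delta_S)$ be a connected component of the geometric generic fiber of $(E^\nu,\Delta)\to W$, and let $\mathcal S$ be the corresponding fiber of $\cE$. The ground field of $S$ is abstractly isomorphic to $\CC$. The pair $(S,\Delta_S)$ is projective and log canonical, it has positive dimension, and $K_S+\Delta_S$ is ample.

Choose a finite cover $\gamma:S'\to S$, with $S'$ normal, whose ramification indices are divisible by the orders of the stabilizers along divisors. Then $\gamma$ lifts to $\mathcal S$ outside codimension two. Semistability is preserved by finite pullback in characteristic zero. So by the theorem of Guenancia and Taji, the pullback of $\Omega_{\cE/W}(\log\cB)$ to $S'$ is semistable with respect to $\gamma^*(K_S+\Delta_S)$.

A general complete intersection curve for a large multiple of this polarization avoids any given subset of codimension two. By \cite{MR}, the restriction of our sheaf to such a curve is semistable. It has positive degree, so it is ample \cite{Hart}. If $\dim S=1$, the curve is $S'$ itself.

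Spreading out the generic such curve gives a family $\mathcal C\to T$ of smooth connected projective curves over a complex variety, with a dominant map $g:\mathcal C\to\cE$. Consider the exact sequences
\begin{gather*}
0\to\Omega_\cE(\log\cB)\to\Omega_\cY(\log\cD)|_\cE\to\OO_\cE\to0,\\
0\to f^*\Omega_W\to\Omega_\cE(\log\cB)\to\Omega_{\cE/W}(\log\cB)\to0,
\end{gather*}
the second of which holds over a dense open subset of $W$. After shrinking $T$, they filter $g^*\Omega_\cY(\log\cD)$ by subbundles, with two trivial quotients and one quotient that is ample on the fibers of $\mathcal C\to T$. These fibers are contracted in $X$, so on each of them
\begin{equation}\label{eq: positive}
-\deg g^*B=\deg g^*\omega_\cY(\cD)>0 .
\end{equation}

\emph{Step 3: reduction.} Choose one such family for each component of $D$, and spread out all the data. Ampleness on fibers is an open condition, and degrees are constant in families. After shrinking the bases of the families, we conclude the following for $p\gg0$. Each component of $\cD_k$ is dominated by a family of curves that satisfy \eqref{eq: positive}, and on which $\Omega_{\cY_k}(\log\cD_k)$ is an iterated extension of trivial and ample bundles, hence nef.

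Suppose $\ufte(R_k)<\infty$. We have $\dim R\ge2$, so Theorem \ref{thm A} gives a differential splitting of $R_k$. Outside codimension two, $\cY_k\setminus\cD_k$ is an open subset of $\Spec R_k$. Lemma \ref{lem: poles} now gives a curve in one of our families with $\deg g^*\omega_{\cY_k}(\cD_k)=0$. This contradicts \eqref{eq: positive}.
\end{proof}

\subsection{Cones over Calabi--Yau varieties}

We recall the Beauville--Bogomolov decomposition.

\begin{nthm}[see \cite{Bea}]
A smooth complex projective variety with torsion canonical bundle has a finite \'etale cover $A\times X_0$ of the following form. The factor $A$ is an abelian variety. The factor $X_0$ is a product of simply connected projective manifolds, each having a Ricci-flat K\"ahler metric with holonomy $SU(r)$ or $Sp(r)$.
\end{nthm}

Let $K$ be the holonomy group of $X_0$. Its complexification $G$ is a product of special linear and symplectic groups. The frames adapted to the volume forms and symplectic forms of the factors form an algebraic principal $G$-bundle $P\to X_0$. Fix a Borel subgroup of $G$, and let $Z$ be the quotient of $P$ by it. Each weight $\lambda$ gives a line bundle $L_\lambda$ on the flag bundle $Z$, whose sections are the Borel eigenfunctions of weight $\lambda$ on $P$. We extend $\lambda\mapsto c_1(L_\lambda)$ linearly to real weights.

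Results of the following type for projectivized tangent bundles are found in \cite{BDPP, HP}. Curvature computations on flag bundles appear in the appendix of \cite{CDP}, and Langer \cite{Lan} studies pseudoeffectivity on flag bundles in connection with reduction modulo $p$. We need all real weights, and we give a direct proof.

\begin{slem}\label{lem: psef}
If $\lambda$ is a nonzero real weight, then $c_1(L_\lambda)$ is not pseudoeffective.
\end{slem}

\begin{proof}
Let $\omega$ be the Ricci-flat K\"ahler form on $X_0$, let $n=\dim X_0$, and let $N$ be the fiber dimension of $Z\to X_0$. Let $Q\subset P$ be the holonomy bundle. It is a principal $K$-bundle, and $Z$ is its quotient by a maximal torus of $K$. The Levi-Civita connection splits the tangent bundle of $Z$ into complex subbundles, one vertical and one horizontal.

Let $\theta$ and $\Theta$ be the connection and curvature forms on $Q$. The class $c_1(L_\lambda)$ is represented by a constant multiple $\alpha_\lambda$ of the $\lambda$-component of $d\theta=-\frac12[\theta,\theta]+\Theta$. Accordingly $\alpha_\lambda=v_\lambda+h_\lambda$, with $v_\lambda$ vertical and $h_\lambda$ horizontal. Ricci-flatness says that $\Theta\wedge\omega^{n-1}=0$, so $h_\lambda\wedge\omega^{n-1}=0$.

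Choose a weight $\rho$ such that $v_\rho$ is positive on the fibers. The form
\[
\Phi=\omega^{n-1}\wedge\alpha_\rho^N=\omega^{n-1}\wedge v_\rho^N
\]
is closed, and $\alpha_\lambda\wedge\Phi=0$.

Suppose that $c_1(L_\lambda)$ contains a closed positive $(1,1)$-current $T$. Then $\int_Z T\wedge\Phi=0$. The measure $T\wedge\Phi$ is a positive multiple of the trace of $T$ in the horizontal directions, so this trace vanishes. By positivity and the Cauchy--Schwarz inequality, $\iota_\xi T=0$ for every horizontal vector field $\xi$. Since $dT=0$, Cartan's formulas show that the vector fields $\xi$ with $\iota_\xi T=0$ are closed under Lie brackets.

Any two points of $Q$ are joined by a horizontal path, and the Ricci-flat metric is real analytic. By Nagano's theorem \cite{Nag}, iterated brackets of horizontal lifts of vector fields span every tangent space of $Q$, and hence of $Z$. Thus $T=0$ and $c_1(L_\lambda)=0$. Restricting to a fiber gives $\lambda=0$.
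\end{proof}

\begin{slem}\label{lem: Bochner}
For $p\gg0$ we have $H^0(P_k,\OO)=k$. Consequently, for every finite-dimensional representation $V$ of $G_k$, the space of sections of the associated vector bundle is $V^{G_k}$.
\end{slem}

\begin{proof}
By \cite[Theorem 2.2]{BDPP}, a class that is not pseudoeffective has negative degree on some covering family of curves. Apply this to each $\lambda$ in the unit sphere of real weights, using Lemma \ref{lem: psef}. By compactness, there are finitely many covering families on $Z$ such that each $L_\lambda$ with $\lambda\neq0$ has negative degree on one of them. These families remain covering for $p\gg0$. Hence $H^0(Z_k,L_\lambda)=0$ for all $\lambda\ne0$ simultaneously.

The $G_k$-invariant functions on $P_k$ are constant. So a nonconstant function would lie in a finite-dimensional submodule of $H^0(P_k,\OO)$ on which $G_k$ acts nontrivially. Since $G_k$ is generated by its maximal tori, this submodule has a nonzero weight, and hence a nonzero dominant weight. A weight $\lambda$ of maximal height is therefore nonzero, and a vector of that weight is a Borel eigenfunction. This contradicts $H^0(Z_k,L_\lambda)=0$.

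Finally, the sections of the bundle associated to $V$ form the space $(H^0(P_k,\OO)\otimes V)^{G_k}$.
\end{proof}

\begin{sthm}\label{thm: CY}
Let $X$ be a smooth complex projective variety with torsion canonical bundle. For $p\gg0$, if $X_k$ has a differential splitting, then $X_k$ is Frobenius split.
\end{sthm}

\begin{proof}
Differential splittings pull back along \'etale covers, and Frobenius splittings descend along finite covers of degree prime to $p$. So we may assume that $X=A\times X_0$ as above. Then $\omega_X\cong\OO_X$.

As $\Omega_A$ is trivial, $\Omega_X$ is the pullback from $X_0$ of the bundle associated to a representation of $G$. Taking symmetric powers, Frobenius twists and duals, we see that each $(F^{a*}\Sym^j\Omega_{X_k})^\vee$ arises in the same way from a representation of $G_k$. By Lemma \ref{lem: Bochner}, the dimension of its space of sections is at most its rank, which does not depend on $a$. Lemma \ref{lem: bounded} applies.
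\end{proof}

\begin{proof}[Proof of Theorem \ref{thm B}(2)]
An $F$-pure ring has $\ufte=0$. For the converse we may assume $\dim R\ge2$. The variety $X=\Proj R$ is smooth, and $R$ is its section ring with respect to $\OO_X(1)$. Since $R$ is $\QQ$-Gorenstein, $K_X\sim_\QQ cH$ for some $c\in\QQ$, where $H$ is a hyperplane section.

If $c<0$, then $R$ is log terminal \cite[\S3.1]{Kol}. In that case $R_k$ is $F$-regular for $p\gg0$ by \cite{Har2}, and so it is $F$-pure. If $c>0$, then $R$ is not log canonical, and part (1) shows that $\ufte(R_k)=\infty$.

Suppose that $c=0$ and $\ufte(R_k)\le e$. Theorem \ref{thm A} gives a linear map $R_k^{1/pq}\to R_k^{1/q}$ that sends $1$ to $1$. Its homogeneous component of degree zero also sends $1$ to $1$, and it induces a differential splitting of $X_k$. By Theorem \ref{thm: CY}, the variety $X_k$ is Frobenius split. Its section ring $R_k$ is therefore $F$-pure \cite[Proposition 3.1]{Smi}.
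\end{proof}

\section{Surface singularities}

A normal surface singularity over $k$ is the local ring $R$ of a closed point on a normal surface over $k$. Let $\Gamma$ be the exceptional divisor of its minimal resolution with simple normal crossings.

Suppose that $\Gamma$ is not a chain of rational curves. A \textbf{twig} is a maximal chain $C_1,\ldots,C_r$ of rational components such that $C_1$ meets the other components of $\Gamma$ in one point, and each later $C_i$ meets them in two points. The twigs are pairwise disjoint, and their components have self-intersection at most $-2$. The \textbf{determinant} of a twig is the absolute value of the determinant of its intersection matrix.

\begin{sdef}
The singularity $R$ is \textbf{tame} if $\Gamma$ is empty, or is a chain of rational curves, or has no twig with determinant divisible by $p$.
\end{sdef}

We use the following part of the classification of $F$-pure surfaces.

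\begin{nthm}[Mehta--Srinivas \cite{MSr}, Hara \cite{Har1}]
A tame normal surface singularity is $F$-pure if $\Gamma$ is one of the following.
\begin{itemize}
\item[(a)] A chain or a cycle of rational curves.
\item[(b)] A rational curve with three twigs, of determinants $(2,2,m)$, $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$.
\item[(c)] A chain of at least two rational curves, with two twigs of determinant $2$ at each end.
\item[(d)] An elliptic curve $A$, provided $A$ is ordinary.
\item[(e)] A rational curve with twigs of determinants $(2,2,2,2)$, $(3,3,3)$, $(2,4,4)$ or $(2,3,6)$, provided the elliptic curve $A$ that covers it cyclically with these ramification indices is ordinary.
\end{itemize}
\end{nthm}

\begin{proof}[Proof of Theorem \ref{thm C}(1)]
Let $R$ be tame with $\ufte(R)<\infty$. By (a), we may assume that $\Gamma$ is neither empty nor a chain of rational curves. Theorem \ref{thm A} and Remark \ref{rmk: local} give a differential splitting $\phi$ on an affine neighborhood with no other singular point.

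Contract the twigs on the resolution of this neighborhood, obtaining a surface $Y$ with exceptional divisor $D$. At the image of a twig of determinant $m$, the pair $(Y,D)$ is \'etale locally the quotient of $\mathbb A^2$ and a coordinate axis by $\mu_m$, acting freely off the origin \cite[\S3.3]{Kol}. Since $p\nmid m$, these charts define a smooth Deligne--Mumford stack $\cY$ with a normal crossing divisor $\cD$.

Let $E$ be a component of $D$ of genus $\gamma$. Suppose it meets the other components in $\nu$ points and carries twigs of determinants $m_1,\ldots,m_\tau$. On the corresponding component of $\cD$, the bundle $\Omega_\cY(\log\cD)$ is an extension of the trivial line bundle by the restriction of $\omega_\cY(\cD)$. The latter has degree
\[
d(E)=2\gamma-2+\nu+\sum_{i=1}^\tau\Big(1-\frac1{m_i}\Big).
\]
If $\gamma=0$, then either $\nu+\tau\ge3$ or $(\nu,\tau)=(2,0)$, because $E$ lies in no twig. Hence $d(E)<0$ forces $\gamma=\nu=0$ and $\tau=3$. This is case (b), where $R$ is $F$-pure.

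So assume that $d(E)\ge0$ for all $E$. Cover each component of $\cD$ by a smooth projective curve. The pullback of $\Omega_\cY(\log\cD)$ to each of these curves is nef. Since the intersection matrix of $D$ is negative definite, there is a divisor $B$ supported on $D$ with positive coefficients and negative degree on every component. Lemma \ref{lem: poles} shows that $\phi$ extends to $\cY$ and preserves the ideal of $\cD$. In the proof of that lemma we found $Z=0$, so the maximum $t=0$ is attained at every component. The displayed inequalities there thus give $d(E)=0$ for every $E$.

The graphs with $d(E)=0$ for every $E$ are the cycles and those described in (c), (d) and (e). It remains to show that $A$ is ordinary in the last two cases. There $A$ is a finite \'etale cover of $\cD$. The map $\phi$ induces a differential splitting of $\cD$, and hence one of $A$. So $A$ is ordinary by Lemma \ref{lem: bounded}.

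Finally, the resolution graphs of a normal complex surface are unchanged by reduction modulo $p\gg0$, so its singularities become tame. The last assertion follows from Remark \ref{rmk: local}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm C}(2)]
If $R$ has a finite purely inseparable $F$-pure extension, then $\ufte(R)<\infty$ by Lemma \ref{lem: inseparable}.

Conversely, suppose that $\ufte(R)<\infty$. After rescaling the grading, Demazure's construction gives
\[
R=\bigoplus_{n\ge0}H^0\big(C,\OO_C(\lfloor nH\rfloor)\big)
\]
for an ample $\QQ$-divisor $H$ on a smooth projective curve $C$; see \cite{Wat}. Choose $q$ so that the denominators of $qH$ are prime to $p$, and let $R'$ be the $q$th Veronese subring of $R$.

The vertex of $\Spec R'$ has a star-shaped resolution. Its central curve is $C$, and its branches are chains whose determinants are the denominators of $qH$. So the vertex is tame, and all other points are regular. As $R^q\subset R'\subset R$, Lemma \ref{lem: inseparable} gives $\ufte(R')<\infty$. By part (1), the ring $R'$ is $F$-pure. Hence $(R')^{1/q}$ is a finite purely inseparable $F$-pure extension of $R$.
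\end{proof}

\begin{scor}
A normal standard graded domain of dimension two over $k$ has a uniform Frobenius test exponent if and only if its $\Proj$ is a rational curve or an ordinary elliptic curve.
\end{scor}

\begin{proof}
Blowing up the vertex resolves the singularity with a single exceptional curve, so the vertex is tame. The ring is $F$-pure exactly when this curve is Frobenius split.
\end{proof}

The supersingular elliptic case of the corollary is Brenner's example. The next example shows that the restrictions on $p$ in Theorems \ref{thm B}(1) and \ref{thm C}(1) are needed.

\begin{sexa}
Let $R=k[x,y,z]/(x^2+y^3+z^7)$. This ring is normal, and it is neither log canonical nor $F$-pure in any characteristic. Its twigs have determinants $2$, $3$ and $7$. If $p\in\{2,3,7\}$, then $R^p$ lies in a polynomial subring generated by two of the variables, so $\ufte(R)=1$ by Lemma \ref{lem: inseparable}. For every other $p$, Theorem \ref{thm C} gives $\ufte(R)=\infty$.
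\end{sexa}

Three problems remain open.

\begin{question}
Does the equivalence in Theorem \ref{thm B}(2) hold for every normal $\QQ$-Gorenstein domain of finite type over $\CC$? Only singularities of dimension at least three that are log canonical but not log terminal are left.
\end{question}

\begin{question}
Which normal surface singularities that are neither tame nor graded have a uniform Frobenius test exponent?
\end{question}

\begin{question}
For a finitely generated domain of dimension at least two over a finite field, Theorem \ref{thm A} decides whether $\ufte(R)\le e$ for any given $e$. When $\ufte(R)$ is finite, is there a computable upper bound for it in terms of a presentation of $R$?
\end{question}

\end{document}
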